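\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\To}{\longrightarrow}
\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\times}
\newcommand{\ep}{\epsilon}
\newcommand{\Dots}{\mathcal V_\bullet}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[The mirror construction for the Peterson variety]
{A short proof of Rietsch's mirror construction for the Peterson variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K.~Rietsch's theorem relating the critical
scheme of the mirror family of a type $A$ partial flag variety, due to
Givental and to Batyrev, Ciocan-Fontanine, Kim and van Straten, to the
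Peterson variety. Both directions of the theorem follow from one
identity between bidiagonal linear maps. We then deduce her
parameterization of the totally nonnegative part.
\end{abstract}
\maketitle

\section{Introduction}

The mirror family of $SL_{n+1}/P$ constructed in \cite{Giv,BCKS}, or
GBCKS family, consists of labelings of the arrows of a planar graph.
A labeling is critical for the phase function when inflow equals
outflow at each internal vertex. Rietsch \cite[Theorem~7.2]{Rie06}
showed that the critical scheme maps to the stratum $Y_P$ of the
Peterson variety $Y$, compatibly with the quantum parameters. She
showed moreover that certain natural pieces of it map isomorphically
onto the intersections of $Y$ with open Deodhar strata. From this she
obtained a cell decomposition of the totally nonnegative part of $Y$.
Our aim is to prove her theorem by a shorter route, for all $P$, with
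the scheme structures, and with the quantum parameters allowed to
vanish.

The original proof multiplies out a unipotent matrix representing the
flag of a labeling. It establishes the quantum cohomology relations
among the entries and uses them to conjugate the principal nilpotent
$f$. The converse is an induction over rows, columns and degrees.
A Lie theoretic description of critical points was given in
\cite{Rie08}, and extended in \cite{LRY}, for a differently defined
phase function. The result of \cite{Rie08} requires invertible quantum
parameters, and to transfer it one must compare the two phase
functions. In \cite{LRYZ} this comparison is recorded as known for
full flag varieties and Grassmannians and as conjectural otherwise; see
also \cite{Lud} for the graph coordinates on partial flag varieties.
For Grassmannians, Chen and Kalashnikov \cite[Theorem~3.3]{CK} solve
the critical equations on the torus by Schur function identities. We
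know of no proof of the whole theorem other than the original one.

Here we never multiply out the matrix. Each subspace $V_r$ of the flag
has its own basis, indexed by the $r$-th column of the graph. In these
bases the inflows and outflows of that column define two bidiagonal
maps $\In_r,\Out_r:V_r\to V_{r-1}$. For every labeling, critical or not,
$$
\Out_1=f|_{V_1}\qquad\text{and}\qquad \Out_{r+1}=\In_r|_{V_{r+1}}.
$$
This is Lemma~\ref{l:key}, and it is proved by comparing two
coefficients. At a critical point $\In_r=\Out_r$, so all these maps
are restrictions of $f$, and $fV_r\subseteq V_{r-1}$. That is the
Peterson condition. Conversely, on the Peterson variety $\Out_r-\In_r$
descends to a map between modules of rank one. The critical equations
in a column then follow from a single equation, which holds by
construction.

Some ingredients have predecessors. The recursions \eqref{e:p} and
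\eqref{e:zp} below are versions, for generating polynomials, of those
in \cite[Section~8.1]{Rie06}. Removing one bidiagonal factor at a time
is a familiar device for the Toda lattice, see \cite{Giv,OC}. It goes
back to Rutishauser's quotient-difference algorithm \cite{Rut}, whose
rhombus rules are, up to signs, the box relations and critical
equations in the interior of the graph. Our contribution is the form
of the identity above, which holds off the critical scheme and for all
$P$ at once, and the rank one argument for the converse.

The proof quotes two results, both of which are needed already to state
the theorem. One is the parameterization of Deodhar strata from
\cite{MR}. The other is Peterson's isomorphism, which serves only to
define the quantum parameters as functions on $Y_P$. In
Section~\ref{s:pos} we include the application to total positivity,
where the convexity argument is Rietsch's. No result of \cite{Rie06}
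is assumed.

\section{Notation}

Let $G=SL_{n+1}(\C)$, let $B=B^+$ and $B^-$ be its upper and lower
triangular subgroups, and let $U^+$ be the unipotent radical of $B^+$.
We handle schemes through their points with values in an arbitrary
commutative $\C$-algebra $R$.

Identify $R^{n+1}$ with $R[z]/(z^{n+1})$, the standard basis being
$1,z,\dotsc,z^n$. The principal nilpotent $f$, with ones just below the
diagonal, is then multiplication by $z$. For $1\le m\le n$, the simple
root subgroup $x_m$ and the representative $\dot s_m$ of the simple
reflection $s_m$ act by
$$
x_m(t)z^m=z^m+tz^{m-1},\qquad
\dot s_mz^m=z^{m-1},\qquad \dot s_mz^{m-1}=-z^m,
$$
and fix the remaining monomials. Representatives $\dot w$ of other
permutations are defined by reduced words. We identify $gB^-$ with the
decreasing flag
$$
V_r=g\langle z^r,\dotsc,z^n\rangle,\qquad 0\le r\le n+1.
$$

Fix a parabolic subgroup $P\supseteq B$, and let $w_P$ be the longest
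element of its Weyl group. Write
$I^P=\{m\mid\dot s_m\notin P\}=\{n_1<\dots<n_k\}$, and put $n_0=0$,
$n_{k+1}=n+1$ and $l_j=n_j-n_{j-1}$.

\section{The Peterson variety and quantum cohomology}

\subsection{}
The Peterson variety $Y\subset G/B^-$ is the subscheme on which all
entries of $g\inv fg$ above the superdiagonal vanish. In terms of flags
its equations are
\begin{equation}\label{e:Pet}
fV_r\subseteq V_{r-1},\qquad 1\le r\le n.
\end{equation}
Let $\mathcal R_{y,w}=(B^+\dot yB^-\cap B^-\dot wB^-)/B^-$. For a
parabolic $P'\supseteq P$ put
$$
Y_P=Y\x_{G/B^-}B^+\dot w_PB^-/B^-,\qquad
Y_{(P,P')}=Y\x_{G/B^-}\mathcal R_{w_P,w_{P'}}.
$$

\subsection{}
For $1\le j\le k+1$ let $\sigma_j(z)$ be a monic polynomial of degree
$l_j$ with indeterminate coefficients. Define $E_0=1$, $E_1=\sigma_1$ and
\begin{equation}\label{e:E}
E_{j+1}=\sigma_{j+1}E_j-(-1)^{l_{j+1}}q_jE_{j-1},\qquad 1\le j\le k.
\end{equation}
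By \cite{AS,Kim,Cio}, the ring $qH^*(G/P)$ is generated by
$q_1,\dotsc,q_k$ and the coefficients of the $\sigma_j$, subject to
$E_{k+1}=z^{n+1}$.

At a point $u\dot w_PB^-$ with $u\in U^+$, the module $V_{n_j}$ has
basis $uz^{n_j},\dotsc,uz^n$. So it contains exactly one monic
polynomial of degree $n_j$. The coefficients of this polynomial are
the ratios of Pl\"ucker coordinates in which the next theorem is
usually phrased.

\begin{thm}[Peterson, see \cite{Rie03}]\label{t:Pet}
There is an isomorphism $qH^*(G/P)\cong\C[Y_P]$ under which $E_j$ becomes
the monic polynomial of degree $n_j$ in $V_{n_j}$, for $1\le j\le k$.
\end{thm}

This defines the morphism $q=(q_1,\dotsc,q_k):Y_P\to\C^k$.

\section{The GBCKS mirror family}

\subsection{}\label{s:graph}
A \emph{position} is a pair $(m,r)$ with $1\le r\le m\le n$, drawn in
row $m$ and column $r$. We call it a \emph{dot} if the interval $[r,m]$
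meets $I^P$, and \emph{blank} otherwise. So if $n_{j-1}<r\le n_j$, the
dots in column $r$ are those with $m\ge n_j$. The set of dots is
$\Dots=\Dots^P$.

The vertices of the GBCKS graph are the dots and the \emph{stars}
$\star_j=(n_j-1,n_{j-1}+1)$, $1\le j\le k+1$. A star may occupy a blank
position. There are arrows
$$
c_{m,r}:(m,r)\to(m-1,r),\qquad d_{m,r}:(m,r)\to(m,r-1)
$$
whenever both ends are vertices. An example is drawn in
Section~\ref{s:ex}. In formulas, an arrow which does not exist stands
for $0$.

The scheme $Z_P$ has the arrows as coordinates and is defined by the
\emph{box relations}
\begin{equation}\label{e:box}
c_{m,r}\,d_{m-1,r}=d_{m,r}\,c_{m,r-1},
\end{equation}
one for each unit square whose four corners are vertices. The phase
function $\mathcal F$ is the sum of the arrows. The inflow and outflow
at a dot $v=(m,r)$ are
$$
i_v=c_{m+1,r}+d_{m,r+1},\qquad o_v=c_v+d_v.
$$
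The \emph{critical equations} $i_v=o_v$, $v\in\Dots$, define the
subscheme $Z_P^{crit}$.

For $P'\supseteq P$, let $Z_{(P,P')}$ be the subscheme of $Z_P$ where
the arrows with an end in $\Dots^{P'}$ vanish and the other arrows are
invertible. Its intersection with $Z_P^{crit}$ is $Z^{crit}_{(P,P')}$.

\subsection{}
For a dot $v=(m,r)$ the arrow $c_v$ exists unless $m=n_j$ and
$n_{j-1}+2\le r\le n_j$ for some $j$, that is, unless $(m-1,r-1)$ is a
blank position. Define
\begin{equation}\label{e:t}
t_v=\begin{cases}c_v&\text{if $c_v$ exists,}\\
d_v\,t_{m,r-1}&\text{otherwise.}\end{cases}
\end{equation}
These functions are called $\tilde c_v$ in \cite{Rie06}. For
$1\le j\le k$ let $b_j$ be the arrow leaving $\star_{j+1}$. Its head is
the dot $(n_{j+1}-1,n_j)$. The product of the arrows along a path from
$\star_{j+1}$ to $\star_j$ is
\begin{equation}\label{e:q}
\tilde q_j=b_j\prod_{n_j\le m<n_{j+1}}t_{m,n_j}.
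\end{equation}
The mirror family is $\tilde q=(\tilde q_1,\dotsc,\tilde q_k):Z_P\to\C^k$.

\begin{lem}\label{l:coord}
Given units $t_v\in R^\x$, $v\in\Dots$, and arbitrary
$b_1,\dotsc,b_k\in R$, exactly one point of $Z_P(R)$ takes these values.
The horizontal arrows ending in column $n_j$ are $b_j$ times Laurent
monomials in the $t_v$. All other arrows are Laurent monomials in the
$t_v$.
\end{lem}

\begin{proof}
Every vertical arrow is one of the $t_v$. The arrows from column $r+1$
to column $r$, if there are any, occupy consecutive rows. The top one
is $b_j$ if $r=n_j$, and otherwise it is prescribed by \eqref{e:t} as
$t_{m,r+1}/t_{m,r}$, where $m$ is its row. Each further one is
determined from the one above it by a box relation, and this uses every
box relation exactly once.
\end{proof}

\section{Critical points and the Peterson variety}\label{s:main}

\subsection{}
For $t=(t_v)\in R^{\Dots}$ define
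$$
g(t)=g_1g_2\cdots g_n,\qquad g_r=h_{n,r}h_{n-1,r}\cdots h_{r,r},\qquad
h_{m,r}=\begin{cases}x_m(t_{m,r})&\text{at a dot,}\\
\dot s_m&\text{at a blank.}\end{cases}
$$
Rietsch's morphism $\phi_P:Z_P\to G/B^-$ sends a point to $g(t)B^-$,
with $t$ given by \eqref{e:t}.

\subsection{Deodhar strata}\label{s:Deo}
The positions index the letters of the reduced word
$(s_n\cdots s_1)(s_n\cdots s_2)\cdots(s_n)$, with $(m,r)$ indexing $s_m$
in the $r$-th bracket. The blank positions spell the words of the same
form for the diagonal blocks of $P$, hence a reduced word
$\mathbf{w_P}$ for $w_P$. If $P'\supseteq P$, this is a subword of
$\mathbf{w_{P'}}$.

It is a \emph{positive subexpression} in the sense of \cite{MR}: for
every letter $s_m$ of $\mathbf{w_{P'}}$, the product $y$ of the
preceding blank letters satisfies $ys_m>y$. At a blank this holds
because $\mathbf{w_P}$ is reduced. At a dot $(m,r)$, with
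$r\le n_j\le m$, it holds because $y$ involves only letters $s_a$ with
$a<n_j$. Taking $P'=G$ and moving the factors $\dot s_a$ to the right,
we see that $g(t)\in U^+\dot w_P$ for all $t$.

For a positive subexpression, \cite[Proposition~5.2]{MR} says the
following, after interchanging $B^+$ and $B^-$. Replace the selected
letters by their representatives and the others by simple root
subgroups with invertible parameters. Then the product parameterizes
the open Deodhar stratum isomorphically. In our case this is the
isomorphism
\begin{equation}\label{e:Deo}
(\C^*)^{\Dots^P\setminus\Dots^{P'}}\overset\sim\To
\mathcal R_{\mathbf{w_P^+},\mathbf{w_{P'}}},\qquad t\mapsto g(t)B^-,
\end{equation}
onto the open Deodhar stratum of $\mathcal R_{w_P,w_{P'}}$, where we set
$t_v=0$ for $v\in\Dots^{P'}$.

\begin{thm}[Rietsch]\label{t:main}\leavevmode
\begin{enumerate}
\item The morphism $\phi_P$ maps the scheme $Z_P^{crit}$ into $Y_P$, and
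$q\circ\phi_P=\tilde q$ on $Z_P^{crit}$.
\item For every $P'\supseteq P$ it induces an isomorphism of schemes
$$
Z^{crit}_{(P,P')}\overset\sim\To
Y\x_{G/B^-}\mathcal R_{\mathbf{w_P^+},\mathbf{w_{P'}}},
$$
and hence an open embedding of $Z^{crit}_{(P,P')}$ into $Y_{(P,P')}$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{t:main}}

\subsection{}\label{s:bases}
Fix any point of $Z_P(R)$ and let $(V_r)$ be its flag. Put $\ep_v=1$ if
$v$ is a dot, and
$$
\ep_v=0,\qquad t_v=i_v=o_v=1\qquad\text{if $v$ is blank.}
$$
The factors $g_{r+1},\dotsc,g_n$ preserve
$\langle z^r,\dotsc,z^n\rangle$. So for $0\le r\le n$ the polynomials
$$
p_{m,r}=g_1\cdots g_r\,z^m,\qquad r\le m\le n,
$$
form a basis of $V_r$. We set $p_{n+1,r}=0$. In $g_r$ the reflections
stand to the right of the root subgroups, so
$g_rz^m=h_{m,r}z^m$ for $m\ge r$. At every position we therefore have
\begin{equation}\label{e:p}
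p_{m,r}=\ep_{m,r}\,p_{m,r-1}+t_{m,r}\,p_{m-1,r-1}.
\end{equation}

The quotient $L_r=V_{r-1}/V_r$ is free of rank one and is spanned by
the $p_{m,r-1}$. In it, \eqref{e:p} reads $p_{m-1,r-1}=0$ at a blank and
$p_{m,r-1}=-t_{m,r}\,p_{m-1,r-1}$ at a dot. This has two consequences.
\begin{enumerate}
\item[(a)] If $n_{j-1}<r\le n_j$, where $1\le j\le k+1$, then
$p_{n_j-1,r-1}$ is a basis of $L_r$.
\item[(b)] If all the $t_v$ are units and $(m,r)$ is a dot, then
$p_{m,r-1}$ is a basis of $L_r$.
\end{enumerate}

For $1\le r\le n$ define linear maps $\In_r,\Out_r:V_r\to V_{r-1}$ by
\begin{align*}
\In_r(p_{m,r})&=\ep_{m,r}\,p_{m+1,r-1}+i_{m,r}\,p_{m,r-1},\\
\Out_r(p_{m,r})&=\ep_{m,r}\,p_{m+1,r-1}+o_{m,r}\,p_{m,r-1}.
\end{align*}
The critical equations in column $r$ say that $\In_r=\Out_r$.

\begin{lem}\label{l:key}
At every point of $Z_P(R)$ we have $\Out_1=f|_{V_1}$, and
$\Out_r=\In_{r-1}|_{V_r}$ for $2\le r\le n$.
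\end{lem}

\begin{proof}
The first claim follows from \eqref{e:p}, since $p_{m,0}=z^m$ and
$o_{m,1}=t_{m,1}$. For the second, take a position $v=(m,r)$ and put
$v'=(m,r-1)$ and $v''=(m-1,r-1)$. Note that $v'$ is a dot exactly when
$v$ or $v''$ is. Writing $p_a$ for $p_{a,r-2}$, we obtain from
\eqref{e:p}
\begin{align*}
\In_{r-1}(p_v)&=\ep_v\bigl(p_{m+1}+(c_{m+1,r-1}+d_v)p_m\bigr)
   +t_v\bigl(\ep_{v''}p_m+i_{v''}p_{m-1}\bigr),\\
\Out_r(p_v)&=\ep_v\bigl(p_{m+1}+c_{m+1,r-1}\,p_m\bigr)
   +o_v\bigl(\ep_{v'}p_m+t_{v'}p_{m-1}\bigr).
\end{align*}
So two equalities are needed. The table shows what they say in each case.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|c|c}
v&v''&\ep_vd_v+\ep_{v''}t_v=\ep_{v'}o_v&t_v\,i_{v''}=t_{v'}\,o_v\\ \hline
\text{dot}&\text{dot}&d_v+c_v=c_v+d_v&
 c_v(c_{v'}+d_{m-1,r})=c_{v'}(c_v+d_v)\\
\text{dot}&\text{blank}&d_v=d_v&t_v=t_{v'}d_v\\
\text{blank}&\text{dot}&1=1&c_{v'}=c_{v'}\\
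\text{blank}&\text{blank}&0=0&1=1
\end{array}
$$
In the first case $c_v$ exists, and the last entry is the box relation
\eqref{e:box}. In the second $c_v$ does not exist, and the last entry
is \eqref{e:t}. In the third we used that there is no vertex directly
above a blank position, so that $c_{v'}$ is the only arrow entering
$v''$.
\end{proof}

\subsection{Proof of (1)}
Let the point be critical. Then $\In_r=\Out_r$ for all $r$, so by
Lemma~\ref{l:key} and induction both maps equal $f|_{V_r}$. Their values
lie in $V_{r-1}$, which proves \eqref{e:Pet}. Since
$g(t)\in U^+\dot w_P$, the flag lies in $Y_P(R)$.

It remains to evaluate $q_j$. By \eqref{e:p}, the equality
$f|_{V_r}=\In_r$ gives at each dot
\begin{equation}\label{e:zp}
z\,p_{m,r}=p_{m+1,r}+d_{m,r+1}\,p_{m,r-1}.
\end{equation}
Take $r=n_j$ and $l=l_{j+1}$. Every position in row $r$ is a dot, so
$p_{r,r}$ is monic of degree $r$ by \eqref{e:p}. Thus $p_{r,r}=E_j$.
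Also $p_{r-1,r-1}=p_{n_{j-1},n_{j-1}}=E_{j-1}$, because $(a,a)$ is blank
for $n_{j-1}<a<r$. The top horizontal arrow into column $r$ is $b_j$, in
row $r+l-1$. Hence \eqref{e:zp} shows that $z^aE_j=p_{r+a,r}\in V_r$ for
$0\le a<l$, and that
$$
\sigma_{j+1}E_j\equiv z^lE_j\equiv b_j\,p_{r+l-1,r-1}
\equiv(-1)^l\tilde q_jE_{j-1}\pmod{V_r}.
$$
The last step uses \eqref{e:p} and \eqref{e:q}. On the other hand
$E_{j+1}\in V_{n_{j+1}}\subseteq V_r$, so \eqref{e:E} gives
$\sigma_{j+1}E_j\equiv(-1)^lq_jE_{j-1}$. As $E_{j-1}$ is a basis of $L_r$
by (a), we conclude that $q_j=\tilde q_j$. \qed

\subsection{Proof of (2) for $P'=G$}
Let $t\in(R^\x)^{\Dots}$ be such that $g(t)B^-\in Y(R)$. In view of (1)
and \eqref{e:Deo}, we must show that exactly one point of
$Z_P^{crit}(R)$ has these values $t_v$, and that its arrows are units.

By Lemma~\ref{l:coord} only $b_1,\dotsc,b_k$ remain to be chosen. The
critical equation at the head of $b_j$ expresses $b_j$ in terms of $t$
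and, if $j>1$, of $b_{j-1}$. So there is a unique choice satisfying
these $k$ equations. We claim that it satisfies all the others.

Assume that the critical equations hold in the columns to the left of
column $r$. Then $\Out_r=f|_{V_r}$ by Lemma~\ref{l:key}. Now $f$ maps
$V_{r+1}$ into $V_r$ by \eqref{e:Pet}, and $\In_r$ does so by
Lemma~\ref{l:key}. Therefore $\Out_r-\In_r$ induces a linear map
$$
L_{r+1}\To L_r,\qquad p_{m,r}\mapsto(o_{m,r}-i_{m,r})\,p_{m,r-1}.
$$
Let $n_j\le r<n_{j+1}$. By (a), $L_{r+1}$ has basis $p_v$ with
$v=(n_{j+1}-1,r)$. This position is blank if $r>n_j$, and is the head of
$b_j$ if $r=n_j$. In both cases $o_v=i_v$, so the map is zero. By (b) it
follows that $o_{m,r}=i_{m,r}$ at every dot of column $r$. The claim
follows by induction.

Finally, by Lemma~\ref{l:coord} all arrows are units once the
$d_{n,n_j+1}$ are. If one of these is not a unit, pass to a residue
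field of $R$ in which it vanishes. There $z\,p_{n,n_j}=0$ by
\eqref{e:zp}, so $p_{n,n_j}$ is a nonzero multiple of $z^n$, and
$z^n\in V_{n_j}\subseteq V_1$. But $z^n=p_{n,0}$ is a basis of
$L_1=V_0/V_1$ by (b), a contradiction. \qed

\subsection{Proof of (2) in general}\label{s:blocks}
Both sides are products over the diagonal blocks of $P'$. Indeed, let
$a<a'$ be consecutive elements of $I^{P'}\cup\{0,n+1\}$. The vertices
outside $\Dots^{P'}$ in the columns $a<r\le a'$ lie in the rows
$a\le m<a'$. They form a translate of the graph for the parabolic of
$SL_{a'-a}$ given by the numbers $n_j-a$ with $a<n_j<a'$. No arrow joins
two such pieces. If a square meets $\Dots^{P'}$, then its upper left or
lower right corner lies in $\Dots^{P'}$, so its box relation reads $0=0$
on $Z_{(P,P')}$. So do the critical equations at $\Dots^{P'}$. Hence
$Z^{crit}_{(P,P')}$ is the product of the critical schemes of the
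pieces, with all their arrows inverted.

On $Z_{(P,P')}$ we have $t_v=0$ for $v\in\Dots^{P'}$ and $\tilde q_j=0$
for $n_j\in I^{P'}$. The other $t_v$ and $\tilde q_j$ are those of the
pieces. The matrix $g=g(t)$ in \eqref{e:Deo} is block diagonal, and its
blocks are the matrices attached to the pieces. Consequently $g\inv fg$
is block lower triangular, and the equations of $Y$ are the Peterson
equations of the separate blocks. The case already proved, applied to
each block, completes the proof of Theorem~\ref{t:main}. \qed

\section{An example}\label{s:ex}

For $Gr_2(\C^4)$ we have $n=3$ and $I^P=\{2\}$. The positions $(1,1)$
and $(3,3)$ are blank, and the graph is
$$
\begin{matrix}
\star&&&&\\
\uparrow&&&&\\
\bullet&\longleftarrow&\bullet&&\\
\uparrow&&\uparrow&&\\
\bullet&\longleftarrow&\bullet&\longleftarrow&\star
\end{matrix}
$$
The bases of $V_1$, $V_2$ and $V_3$ are
\begin{gather*}
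p_{11}=1,\qquad p_{21}=z^2+c_{21}z,\qquad p_{31}=z^3+c_{31}z^2,\\
p_{22}=p_{21}+c_{21}d_{22},\qquad p_{32}=p_{31}+c_{32}p_{21},
\qquad p_{33}=p_{22}.
\end{gather*}
Put $\delta_v=o_v-i_v$. Modulo $V_1$ one finds
$$
zp_{22}\equiv\delta_{21}z^2,\qquad
zp_{32}\equiv\delta_{31}z^3+c_{32}\delta_{21}z^2.
$$
If the $t_v$ are units, $fV_2\subseteq V_1$ is therefore equivalent to
$\delta_{21}=\delta_{31}=0$. Given this, $zp_{33}\equiv\delta_{22}p_{21}$
modulo $V_2$, so $fV_3\subseteq V_2$ is equivalent to $\delta_{22}=0$. The
remaining equation $\delta_{32}=0$ determines $b_1=c_{32}+d_{32}$.

\section{Total positivity}\label{s:pos}

\subsection{}
Let $(G/B^-)_{\ge0}$ be Lusztig's totally nonnegative flag variety
\cite{Lus}. Write $Y_{P,\ge0}$ and $Y_{(P,P'),>0}$ for its intersections
with $Y_P(\R)$ and $Y_{(P,P')}(\R)$. By \cite[Theorem~11.3]{MR}, its
intersection with $\mathcal R_{w_P,w_{P'}}$ is the image under
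\eqref{e:Deo} of the points with positive real coordinates. Let
$Z^{crit}_{(P,P'),>0}$ be the set of points in $Z^{crit}_{(P,P')}(\C)$
whose nonzero arrows are positive real numbers.

\begin{prop}\label{p:pos}
The map $\phi_P$ is a homeomorphism from $Z^{crit}_{(P,P'),>0}$ onto
$Y_{(P,P'),>0}$.
\end{prop}

\begin{proof}
By Section~\ref{s:blocks} we may take $P'=G$. By Theorem~\ref{t:main}
and Lemma~\ref{l:coord} it suffices to show that $b_j>0$ at any critical
point where all the $t_v$ are positive. Add the critical equations over
the rectangle of dots $r\le n_j\le m$. The arrows entering it are
positive multiples of $b_j$. The arrows leaving it are vertical, hence
positive, and include the arrow into $\star_j$. So $b_j>0$.
\end{proof}

\subsection{}
The last two statements are \cite[Theorem~10.2 and Corollary~10.4]{Rie06},
and we follow the method used there.

\begin{thm}\label{t:pos}
The functions $q_j$ with $n_j\notin I^{P'}$ define a homeomorphism
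$Y_{(P,P'),>0}\to\R_{>0}^{|I^P|-|I^{P'}|}$. The other $q_j$ vanish on
$Y_{(P,P'),>0}$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:pos} and Theorem~\ref{t:main}(1) we may work with
$\tilde q$ on $Z^{crit}_{(P,P'),>0}$, and by Section~\ref{s:blocks} we may
take $P'=G$. The graph is connected and its bounded faces are unit
squares. So the positive solutions of the box relations correspond to
real functions $T$ on the vertices with $T_{\star_{k+1}}=0$, the arrow
$v\to v'$ having value $e^{T_{v'}-T_v}$. Fixing $\tilde q$ means fixing
$T$ on the stars. Then $\mathcal F$ is a function on $\R^{\Dots}$ with
$\partial\mathcal F/\partial T_v=i_v-o_v$.

An upper bound on $\mathcal F$ bounds the increase of $T$ along each
arrow. Every dot lies on a directed path from $\star_{k+1}$ to
$\star_1$, so this bounds $T$ on both sides. Thus $\mathcal F$ attains a
minimum. Its Hessian is the quadratic form
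$$
\xi\mapsto\sum_{v\to v'}(\xi_{v'}-\xi_v)^2e^{T_{v'}-T_v},
$$
where $\xi$ vanishes on the stars, and this form is positive definite.
So the minimum is the only critical point, and by the implicit function
theorem it depends continuously on $\tilde q$.
\end{proof}

\begin{cor}
The quantum parameters identify $Y_{P,\ge0}$ homeomorphically with
$\R_{\ge0}^k$.
\end{cor}

\begin{proof}
Suppose $b\dot wB^-\in Y(\C)$ with $b\in B^-$. The subdiagonal entries of
$b\inv fb$ are nonzero, so $w\inv(a+1)\ge w\inv(a)-1$ for all $a$. Such a
permutation reverses a sequence of consecutive blocks, that is,
$w=w_{P'}$ for some $P'$. Since $\mathcal R_{w_P,w_{P'}}$ is empty unless
$P'\supseteq P$, the sets $Y_{(P,P'),>0}$ partition $Y_{P,\ge0}$. By
Theorem~\ref{t:pos}, $q$ is therefore a continuous bijection onto
$\R^k_{\ge0}$. It is proper, because $qH^*(G/P)$ is a finite module over
$\C[q_1,\dotsc,q_k]$ and $Y_{P,\ge0}$ is closed in $Y_P(\C)$. Hence its
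inverse is continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Astashkevich and V.~Sadov, \emph{Quantum cohomology of
partial flag manifolds $F_{n_1\dots n_k}$}, Comm. Math. Phys.
\textbf{170} (1995), 503--528.

\bibitem{BCKS} V.~Batyrev, I.~Ciocan-Fontanine, B.~Kim and D.~van
Straten, \emph{Mirror symmetry and toric degenerations of partial flag
manifolds}, Acta Math. \textbf{184} (2000), 1--39.

\bibitem{CK} L.~Chen and E.~Kalashnikov, \emph{Hidden critical points of
the Eguchi--Hori--Xiong mirror}, arXiv:2612.02828.

\bibitem{Cio} I.~Ciocan-Fontanine, \emph{On quantum cohomology rings of
partial flag varieties}, Duke Math. J. \textbf{98} (1999), 485--524.

\bibitem{Giv} A.~Givental, \emph{Stationary phase integrals, quantum
Toda lattices, flag manifolds and the mirror conjecture}, Topics in
singularity theory, Amer. Math. Soc. Transl. Ser.~2, vol.~180, 1997,
103--115.

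\bibitem{Kim} B.~Kim, \emph{Quantum cohomology of partial flag manifolds
and a residue formula for their intersection pairings}, Internat. Math.
Res. Notices (1995), no.~1, 1--15.

\bibitem{LRY} C.~Li, K.~Rietsch and M.~Yang, \emph{A Peterson program
for general Schubert varieties and mirror symmetry}, arXiv:2609.30242.

\bibitem{LRYZ} C.~Li, K.~Rietsch, M.~Yang and C.~Zhang, \emph{A
Pl\"ucker coordinate mirror for partial flag varieties and quantum
Schubert calculus}, arXiv:2401.15640.

\bibitem{Lud} T.~L\"udenbach, \emph{Mirror symmetry, tropical geometry
and representation theory}, arXiv:2411.04636.

\bibitem{Lus} G.~Lusztig, \emph{Total positivity in reductive groups},
Lie theory and geometry, Progr. Math., vol.~123, Birkh\"auser, 1994,
531--568.

\bibitem{MR} B.~R.~Marsh and K.~Rietsch, \emph{Parametrizations of flag
varieties}, Represent. Theory \textbf{8} (2004), 212--242.

\bibitem{OC} N.~O'Connell, \emph{Geometric RSK and the Toda lattice},
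arXiv:1308.4631.

\bibitem{Rie03} K.~Rietsch, \emph{Totally positive Toeplitz matrices and
quantum cohomology of partial flag varieties}, J. Amer. Math. Soc.
\textbf{16} (2003), 363--392; errata, \textbf{21} (2008).

\bibitem{Rie06} K.~Rietsch, \emph{A mirror construction for the totally
nonnegative part of the Peterson variety}, Nagoya Math. J. \textbf{183}
(2006), 105--142; arXiv:math/0604170.

\bibitem{Rie08} K.~Rietsch, \emph{A mirror symmetric construction of
$qH^*_T(G/P)_{(q)}$}, Adv. Math. \textbf{217} (2008), 2401--2442.

\bibitem{Rut} H.~Rutishauser, \emph{Der
Quotienten-Differenzen-Algorithmus}, Z. Angew. Math. Phys. \textbf{5}
(1954), 233--251.

\end{thebibliography}
\end{document}
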